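\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expec}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GW}{\mathsf{T}}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\aut}{aut}

\title[Maximum degree in sparse minor-closed classes]{Two point concentration of maximum degree in sparse random graphs from minor-closed classes}
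\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A(n,m)$ be uniformly distributed on the graphs with vertex set $\{1,\ldots,n\}$ and $m$ edges in a proper minor-closed class $\cA$. For planar graphs and $\limsup m/n<1$, Kang and Missethan found two consecutive integers, one of which is the maximum degree with high probability. We prove that their theorem holds for $\cA$ if and only if $\cA$ contains all forests. In that case it holds up to $m=n-(1/2+\eta)n\log\log n/\log n$ for every $\eta>0$, and the constant $1/2$ is best possible. For $m$ of order $n$ we also determine the asymptotic distribution of the maximum degree, which does not depend on $\cA$. For $\limsup m/n<1$ the same conclusions hold on surfaces of genus up to $n^{1-\omega(1/\log\log n)}$.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

\subsection{Motivation}
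Given a class $\cA$ of graphs, let $\cA(n,m)$ be the set of its members with vertex set $[n]:=\{1,\ldots,n\}$ and $m=m(n)\geq 1$ edges, and let $A(n,m)$ be a uniformly random element of $\cA(n,m)$. The class of all graphs gives the Erd\H{o}s--R\'enyi graph $G(n,m)$. Bollob\'as \cite{Bol} proved that for $m=o(n\log n)$ its maximum degree $\Delta(G(n,m))$ equals one of two consecutive integers with high probability (\emph{whp}), that is, with probability tending to one as $n\to\infty$.

Kang and Missethan \cite{KM1} established the same phenomenon for the random planar graph $P(n,m)$. The following notation combines the regimes that they consider. Logarithms are natural, and throughout the paper
\[
L:=\log n/\log\log n .
\]

\begin{definition}
As in \cite{KM1}, we write $\nu(n,k)$ for the only positive zero of
\[
f_{n,k}(x):=x\log k+x-(x+1/2)\log x-(x-1)\log n,
\]
and $\nu(n):=\nu(n,n)$. We put
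\[
\nu^*=\nu^*(n,m):=\begin{cases}\nu(n,2m)&\text{if }2m\leq n,\\ \max\{\nu(n),\,\nu(2m-n)+1\}&\text{if }2m>n.\end{cases}
\]
\end{definition}

\begin{thm}[\cite{KM1}]\label{thm:KM}
Let $\cA$ be the class of planar graphs and $\limsup m/n<1$. Then
\begin{equation}\label{eq:two}
\text{for every $\varepsilon>0$, whp}\quad \fl{\nu^*-\varepsilon}\leq\Delta(A(n,m))\leq\fl{\nu^*+\varepsilon}.
\end{equation}
\end{thm}

They noted that the proof also applies to cactus graphs, series-parallel graphs and graphs on a fixed orientable surface. In \cite{KM2} they extended the planar result to $m\leq n+n^{1-\delta}$ for fixed $\delta>0$, and showed that concentration on a bounded set fails for $m=\fl{\mu n}$ with $1<\mu<3$. The proofs of concentration rest on the description of the core in \cite{KL,KMS}, which in turn needs precise estimates for the number of cubic kernels in the class. For a general minor-closed class such estimates are not available.

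It is also not clear in advance that the class should be irrelevant. If the number of edges is not prescribed, the maximum degree has order $\log n/\log\log n$ for forests, $\log n/\log\log\log n$ for graphs without a $C_5$ minor, and $\log n$ for planar graphs; see Gim\'enez, Mitsche, and Noy \cite{GMN} and McDiarmid and Reed \cite{MR}. In this paper we determine exactly which minor-closed classes satisfy Theorem~\ref{thm:KM}, and how far the range of $m$ can be extended for all of them.

\subsection{Main results}
A minor-closed class is \emph{proper} if it is not the class of all graphs. Besides \eqref{eq:two} we obtain the asymptotic distribution of the maximum degree. To state it, let $\Po(\theta)$ denote a Poisson variable with mean $\theta$, and set
\begin{gather}
\theta:=\min\{2m/n,1\},\qquad u_1:=\max\{2m-n,0\},\qquad u_0:=n-u_1,\label{eq:par}\\
\Lambda_k:=u_0\,\prob{\Po(\theta)\geq k}+u_1\,\prob{\Po(\theta)\geq k-1}.\notag
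\end{gather}

\begin{thm}\label{thm:main}
Let $\cA$ be a proper minor-closed class containing all forests, let $\eta>0$, and let
\[
m\leq n-\left(\frac12+\eta\right)\frac{n\log\log n}{\log n}.
\]
Then \eqref{eq:two} holds. In particular, whp $\Delta(A(n,m))\in\{D,D+1\}$ for $D:=\fl{\nu^*-1/3}$. If moreover $\liminf m/n>0$, then
\begin{equation}\label{eq:law}
\sup_{k\in\mathbb{N}}\left|\prob{\Delta(A(n,m))<k}-e^{-\Lambda_k}\right|\to0 .
\end{equation}
\end{thm}

For example, the theorem applies to the graphs without an $H$ minor, where $H$ is any graph containing a cycle. The class need not be closed under disjoint unions, under subdividing edges, or even under attaching leaves. For planar graphs the range is shorter than that of \cite{KM2}, but the law \eqref{eq:law} appears to be new in that case too.

The next result shows that the constant $1/2$ cannot be lowered. A graph is \emph{apex} if deleting some vertex makes it planar. Apex graphs form a proper minor-closed class containing all forests.

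\begin{thm}\label{thm:apex}
Let $\cA$ be the class of apex graphs and $n-m=(c+o(1))n\log\log n/\log n$, where $0<c<1/2$. Then the total variation distance between $\Delta(A(n,m))$ and $\Po\big(n/(2(n-m))\big)$ tends to zero. In particular, $\Delta(A(n,m))$ is not concentrated on any set of bounded size.
\end{thm}

The assumption on forests cannot be weakened either.

\begin{thm}\label{thm:converse}
Let $\cA$ be a minor-closed class which misses some forest, and suppose that $\cA(n,\fl{n/4})\neq\emptyset$ for all large $n$. Then there is a function $m=\Theta(n)$ with $m\leq n/4$ such that whp $|\Delta(A(n,m))-\nu^*|=\omega(1)$.
\end{thm}

We regard \eqref{eq:two} as false if $\cA(n,m)$ is empty for infinitely many $n$. This gives the following characterisation.

\begin{coro}\label{cor:char}
A minor-closed class satisfies \eqref{eq:two} for all $m$ with $\limsup m/n<1$ if and only if it is proper and contains all forests.
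\end{coro}

Finally, we let the class depend on $n$. Then a weak bound on the treewidth can take the place of the excluded minor.

\begin{thm}\label{thm:tw}
For each $n$, let $\cA(n)$ be a non-empty set of graphs on $[n]$ which is closed under deleting edges and under adding an edge between a tree component and another component. Suppose that all its members have treewidth at most $n^{1-\delta}$, where $\delta=\delta(n)$.
\begin{enumerate}
\item\label{tw:a} If $\delta\log\log n\to\infty$ and $\limsup m/n<1$, then \eqref{eq:two} holds. If also $\liminf m/n>0$, then \eqref{eq:law} holds.
\item\label{tw:b} For every constant $C>0$ there are such sets with $\delta=C/\log\log n$ and a constant $\mu<1$ for which \eqref{eq:two} fails at $m=\fl{\mu n}$.
\end{enumerate}
\end{thm}

\begin{coro}\label{cor:genus}
Let $\delta\leq1/2$ and $\delta\log\log n\to\infty$. The conclusions of Theorem~\ref{thm:tw}\ref{tw:a} hold for the graphs embeddable on the orientable surface of genus $g(n)\leq n^{1-\delta}$, and for the graphs without a $K_t$ minor, where $3\leq t(n)\leq n^{1/2-\delta}$.
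\end{coro}

\subsection{Key techniques}
We do not use kernels. Instead we compare $A(n,m)$ with a random forest by means of separators, and then study vertices of large degree by double counting. Double counting was used to find the order of the maximum degree in \cite{MR,GMN,DKS}; here it has to be accurate up to a factor $1+o(1)$. The component structure of random forests is due to Britikov \cite{Bri} and \L{}uczak and Pittel \cite{LP}, and we use the classical representation by independent trees to obtain very small error probabilities. A local comparison with random forests appears, for a different purpose, in work of Chapuy and Perarnau \cite{CP}. To stay inside the class when adding edges we use a universal pendant tree, which is similar in spirit to the universal pendant subgraphs of Heinig, M\"uller, Noy, and Taraz \cite{HMNT}. For random trees, a law of the form \eqref{eq:law} was proved by Carr, Goh, and Schmutz \cite{CGS}.

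\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects definitions and known results, and Section~\ref{sec:strategy} explains the plan of the proof. Random forests are analysed in Section~\ref{sec:forests}, and the estimates are carried over to $A(n,m)$ in Section~\ref{sec:tame}. Sections~\ref{sec:few} and~\ref{sec:many} treat two kinds of vertices of large degree. We deduce the main results in Section~\ref{sec:proofs} and close with open questions in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Graphs are simple and labelled. We write $v(G)$ for the order of $G$ and $Y_k(G)$ for the number of vertices of degree at least $k$. The classes of forests and of planar graphs are $\cF$ and $\cP$, and $F(n,m)$ is uniform on $\cF(n,m)$. Inequalities are claimed for sufficiently large $n$. The inequalities of Chernoff, Azuma--Hoeffding and Harris can be found in \cite{JLR}.

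\subsection{Branches and stems}
The following notions depend on an integer $r=r(n)$.

\begin{definition}
A tree is \emph{small} if it has at most $r$ vertices. A \emph{branch} at a vertex $v$ of $G$ is a component of $G-v$ which is a small tree and is joined to $v$ by exactly one edge. It is rooted at the neighbour of $v$. The tree formed by $v$ and all its branches, rooted at $v$, is denoted by $B(v)$. An edge at $v$ which does not lead to a branch at $v$ is a \emph{stem} of $v$, and $a(v)$ is the number of stems of $v$. An edge is \emph{central} if it is a stem of both its ends.
\end{definition}

\begin{lem}\label{lem:branches}
The following hold in every graph.
\begin{enumerate}
\item\label{br:a} Deleting edges from $v$ to its branches does not change $a(v)$. If $a(v)\geq K$, then there are at most $2K$ edges at $v$ such that $a(v)\geq K$ still holds after deleting any set of other edges at $v$.
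\item\label{br:b} The number of vertices with $a(v)\geq2$ is at most the number of central edges.
\item\label{br:c} Adding or deleting an edge changes $(a(v),B(v))$ for $O(r)$ vertices $v$, and it changes the number of central edges by $O(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Deleting edges at $v$ does not affect $G-v$, which gives the first claim in \ref{br:a}. For the second, keep $K$ stems, and for each of them keep one further edge from $v$ to the same component of $G-v$, if there is one.

If $v$ is the root of a branch at $w$, then all edges at $v$ other than $vw$ lead to branches at $v$. Hence all stems of a vertex with $a(v)\geq2$ are central, and \ref{br:b} follows.

A branch containing a given vertex $x$ is the side of a bridge on which $x$ lies. Two such branches are nested, or else they cover the component of $x$. So at most $2r$ branches contain $x$. A branch avoiding $x$ and $y$ is unaffected by adding or deleting $xy$, which proves \ref{br:c}.
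\end{proof}

\subsection{Tame classes}
From now on we assume that
\begin{equation}\label{eq:r}
(\log n)^{\omega(1)}= r\leq n^{1/30},\qquad\text{and we put}\quad\xi:=r^{-1/10},\quad M:=\lceil\log^2n\rceil .
\end{equation}
Thus $\xi$ tends to zero faster than any power of $1/\log n$.

\begin{definition}
A sequence of sets $\cA(n)$ of graphs on $[n]$ is \emph{$r$-tame} if there is a fixed rooted tree $\Gamma$ with $v(\Gamma)\geq2$ such that the following hold for large $n$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\cA(n)$ contains all forests on $[n]$ and is closed under deleting edges.
\item\label{A2} Every graph in $\cA(n)$ has treewidth at most $n/r^{10}-1$.
\item\label{A3} If $G\in\cA(n)$, the vertex $v$ has a branch isomorphic to $\Gamma$, and $x$ lies in a tree component not containing $v$, then $G+vx\in\cA(n)$.
\end{enumerate}
\end{definition}

We need three facts from the theory of graph minors.

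\begin{thm}[\cite{RS,Mad,AST}]\label{thm:minors}
For every proper minor-closed class $\cA$ there are constants $h,C\geq2$ with the following properties. Every graph outside $\cA$ has a minor outside $\cA$ with at most $h$ vertices. Every $G\in\cA$ has at most $Cv(G)$ edges and treewidth at most $C\sqrt{v(G)}$.
\end{thm}

\begin{lem}\label{lem:tame}
A proper minor-closed class containing all forests is $r$-tame for $r=\fl{n^{1/30}}$.
\end{lem}

\begin{proof}
Only \ref{A3} needs an argument. Let $\Gamma$ be the complete $h$-ary tree of height $h$. In $G+vx$, let $U$ be the tree formed by $v$, its branch $\Gamma$ and the old component of $x$. It meets the rest of the graph only in $v$. Let $H$ be a minor of $G+vx$ with at most $h$ vertices, represented by disjoint connected vertex sets, which we call parts. Let $Q$ be the part containing $v$, or $Q:=\{v\}$ if there is none. Every other part lies in $U-v$ or avoids $U$.

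Contract $Q\cap U$ and each part in $U-v$, and delete the other vertices of $U$. This turns $U$ into a forest with at most $h+1$ vertices, which embeds into $\Gamma$ with $Q\cap U$ mapped to the root. Replace the parts in $U-v$ by their images, and replace $Q\cap U$ by $v$ together with the root of $\Gamma$. This represents $H$ as a minor of $G$. Hence $G+vx\in\cA$ by Theorem~\ref{thm:minors}.
\end{proof}

\subsection{Properties of $\nu^*$}
We quote the following from the work of Kang and Missethan.

\begin{thm}[\cite{KM1,KM2}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item\label{kn:a} The function $f_{n,k}$ is negative beyond its zero, and $\nu(n)$ is increasing. If $c=\Theta(1)$, then $\nu(n,cn)=(1+o(1))L$ and $\nu(n,cn)-\nu(n)=(\log c+o(1))L/\log\log n$.
\item\label{kn:b} If $m=O(n)$ and $\varepsilon>0$, then whp $\fl{\nu(n,2m)-\varepsilon}\leq\Delta(G(n,m))\leq\fl{\nu(n,2m)+\varepsilon}$.
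\item\label{kn:c} If $\liminf m/n>0$ and $m\leq n$, then whp $\Delta(P(n,m))=(1+o(1))L$.
\end{enumerate}
\end{thm}

The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:nu}
Let $\liminf m/n>0$ and $m\leq n$. Then $\nu^*=(1+o(1))L$. For integers $k=\nu^*+O(1)$ we have $\Lambda_k=\Theta(L^{\nu^*-k})$ and $n\theta^k/k!=L^{O(1)}$.
\end{lem}

\section{Proof strategy}\label{sec:strategy}
In Sections~\ref{sec:forests}--\ref{sec:many} we assume that
\begin{equation}\label{eq:range}
\liminf m/n>0\qquad\text{and}\qquad n-m\geq n/\log n .
\end{equation}
Using \eqref{eq:par}, we define
\[
\rho:=\theta/u_0\qquad\text{and}\qquad\lambda:=n\rho .
\]
Then $\theta=\Theta(1)$, $u_0\geq2n/\log n$ and $2\lambda\leq\log n$. For $m\geq n/2$ we have $\lambda=n/(2(n-m))$.

We first show that about $u_0$ vertices of $A(n,m)$ lie in small tree components, and that lowering $m$ by one multiplies $|\cA(n,m)|$ by about $\rho$. A branch is created by joining a vertex to a small tree component. So the number of branches at a vertex should be Poisson with mean $u_0\rho=\theta$. About $u_0$ vertices have no stem and about $u_1$ have one, and this accounts for the two terms of $\Lambda_k$.

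Vertices with two or more stems are rare. However, the class may allow such a vertex to be joined to anything, in which case its degree behaves like $\Po(\lambda)$. For bounded $\lambda$ a first moment bound disposes of these vertices. Theorem~\ref{thm:main} allows $\lambda$ to be nearly $L$, and for this we prove that in a minor-closed class only $e^{o(L)}$ vertices have many stems.

\section{Random forests}\label{sec:forests}
Let $\GW$ be the Galton--Watson tree with offspring distribution $\Po(\theta)$. For a rooted tree $\tau$ let
\[
p_\tau:=\prob{\GW\cong\tau}=\theta^{v(\tau)-1}e^{-\theta v(\tau)}/\aut(\tau).
\]
Recall that $\prob{v(\GW)\geq j}=O(j^{-1/2})$ uniformly in $\theta\leq1$. Fix a rooted tree $\Gamma$ with $v(\Gamma)\geq2$. Let $\bullet$ be the one-vertex tree, let $\sigma$ consist of a new root joined to the root of $\Gamma$, and let $\sigma'$ be $\sigma$ with a leaf added at the root. Then
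\begin{equation}\label{eq:p}
p_\bullet=e^{-\theta},\qquad p_\sigma=\theta e^{-\theta}p_\Gamma,\qquad p_{\sigma'}=\theta p_\bullet p_\sigma .
\end{equation}
Let $n_{i,\tau}(G)$ be the number of vertices with $a(v)=i$ and $B(v)\cong\tau$.

\begin{definition}
A graph on $[n]$, with any number of edges, is \emph{typical} (for the given $m$) if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $|n_{i,\tau}-u_ip_\tau|\leq\xi n$ for $i\in\{0,1\}$ and $\tau\in\{\bullet,\Gamma,\sigma,\sigma'\}$.
\item\label{T2} The number of vertices in small tree components differs from $u_0$ by at most $\xi n$. At most $u_0/\log\log n$ of them lie in components of order at least $L/2$.
\item\label{T3} There are at most $\xi n$ central edges.
\end{enumerate}
The \emph{distance} between two graphs on $[n]$ is the size of the symmetric difference of their edge sets.
\end{definition}

\begin{lem}\label{lem:forest}
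With probability at least $1-\exp(-n/r^3)$, all graphs within distance $n/r^2$ of $F(n,m)$ are typical.
\end{lem}

\begin{proof}
Put $s:=n-m$, $x:=\theta e^{-\theta}$ and $Z:=\sum_{j\geq1}j^{j-2}x^j/j!=\theta-\theta^2/2$. Note that $s\theta/Z=u_0$. Let $T_1,\ldots,T_s$ be independent random trees, each equal to any given tree on $[j]$ with probability $x^j/(j!Z)$. Conditioned on the event $\mathcal{E}$ that their orders sum to $n$, their disjoint union is distributed like $F(n,m)$ up to isomorphism. For a rooted tree $\tau$,
\begin{equation}\label{eq:rooted}
\expec{|\{v: (T_1,v)\cong\tau\}|}=\frac{x^{v(\tau)}}{Z\aut(\tau)}=\frac{u_0}{s}\,p_\tau .
\end{equation}
In particular, $\expec{v(T_1)}=u_0/s=2/(2-\theta)\in[1+\theta/2,2]$.

We claim that
\begin{equation}\label{eq:E}
\prob{\mathcal{E}}\geq\exp\big(-O(n^{5/6})\big).
\end{equation}
We have $\prob{v(T_1)=j}=\Theta(j^{-5/2}(ex)^j)$, where $ex\leq1$ is bounded away from zero. So $v(T_1)$ has a bounded moment of order $5/4$. Let $t:=\lceil4n^{5/6}/\theta\rceil$ and $S:=\sum_{i\leq s-t}v(T_i)$. The inequality of von Bahr and Esseen \cite{BE} bounds the absolute moment of order $5/4$ of a sum of independent centred variables by twice the sum of their moments. Hence $\mathbb{E}|S-\mathbb{E}S|^{5/4}=O(n)$, and whp $|S-\mathbb{E}S|\leq n^{5/6}$. In that case $j_0:=u_0-S-(t-1)$ is positive and $O(n^{5/6})$. The event $\mathcal{E}$ then occurs if the next $t-1$ trees are single vertices and the last one has order $u_1+j_0$. Since $u_1=0$ or $ex=1$, this proves \eqref{eq:E}.

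Let $\cS$ be a set of rooted trees of order at most $2r$. Count the vertices $v$ whose component, rooted at $v$, lies in $\cS$. By \eqref{eq:rooted} and Hoeffding's inequality, this count is within $nr^{-1/4}$ of $u_0\prob{\GW\in\cS}$, except with probability $2\exp(-nr^{-5/2}/2)$. As $nr^{-5/2}\geq n^{11/12}$, the failure probability remains $\exp(-\Omega(nr^{-5/2}))$ after conditioning on $\mathcal{E}$. Applying this to boundedly many sets $\cS$, we may assume the following about $F(n,m)$:
\begin{itemize}
\item the counts in \ref{T1} with $i=0$ and the first count in \ref{T2} have error $O(nr^{-1/4})$;
\item the second count in \ref{T2} is $O(u_0L^{-1/2})$;
\item the components with order in $(r,2r]$ contain $O(nr^{-1/4})$ vertices;
\item the \emph{large} components, those of order above $2r$, contain $n'=u_1+O(nr^{-1/4})$ vertices.
\end{itemize}
Small components contain no stems. So if $\theta<1$, and hence $u_1=0$, then all remaining counts are $O(nr^{-1/4})$.

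Suppose that $\theta=1$, and condition on the orders of the large components. There are at most $n/r$ of them. Root each at a random vertex and order all children randomly. We obtain independent copies of $\GW$ conditioned on their orders (see e.g.\ \cite{Jan}). List their outdegrees in depth-first order, one tree after another. The list is distributed like $n'$ independent $\Po(1)$ variables, conditioned on an event of probability at least $n^{-2n/r}$, because $\prob{v(\GW)=j}\geq n^{-2}$ for $j\leq n$.

Now let $\cS$ be a set of rooted trees of order at most $r^{1/4}$. The subtree of descendants of a vertex lies in $\cS$ if and only if the depth-first list of some ordering of a tree in $\cS$ starts at its position. For independent entries, the expected number of such positions is $n'\prob{\GW\in\cS}+O(r^{1/4})$, and one entry affects this number by at most $r^{1/4}$. By the Azuma--Hoeffding inequality, a deviation of more than $nr^{-1/8}$ has conditional probability at most
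\[
2n^{2n/r}\exp(-2nr^{-3/4})\leq\exp(-nr^{-3/4}).
\]
Taking $\cS=\{\tau\}$ gives $n_{1,\tau}=u_1p_\tau+O(nr^{-1/8})$. Indeed, a vertex of a large component whose descendants form $\tau$ is counted by $n_{1,\tau}$. The converse fails only if $B(v)$ contains the root, which happens for at most $v(\tau)$ counted vertices per component. Taking all trees of order at most $r^{1/4}$ shows that all but $O(nr^{-1/8})$ vertices of large components are roots of branches at their parents. So there are $O(nr^{-1/8})$ central edges.

By Lemma~\ref{lem:branches}\ref{br:c}, changing $n/r^2$ edges alters each count by $O(n/r)$. Since $r^{-1/8}=o(\xi)$, the lemma follows.
\end{proof}

\section{Random graphs from tame classes}\label{sec:tame}
In this section and the next, $\cA$ is $r$-tame. A graph with fewer than $m$ edges has more than $n-m$ components, and so at least $n(n-m)/2$ pairs of vertices lie in different components. Joining such a pair and counting in two ways gives
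\begin{equation}\label{eq:bridge}
|\cB(n,j-1)|\leq\frac{2}{n-m}\,|\cB(n,j)|\qquad\text{for }\cB\in\{\cF,\cP\}\text{ and }1\leq j\leq m .
\end{equation}
We call a graph \emph{robust} if all graphs within distance $\sqrt n$ of it are typical. It is \emph{good} if it is robust and has maximum degree at most $M$.

\begin{lem}\label{lem:transfer}
For $0\leq i\leq\sqrt n$, the graph $A(n,m-i)$ is robust with probability at least $1-e^{-\sqrt n}$.
\end{lem}

\begin{proof}
Put $R:=n/r^5\geq n^{5/6}$ and $J:=R\log^2n$. Every $G\in\cA(n,m-i)$ has a set $X$ of at most $R$ vertices such that all components of $G-X$ have order at most $R$. To find it, root a tree decomposition as in \ref{A2}, and take a lowest node such that the bags of its subtree contain more than $R$ vertices. Add its bag to $X$, remove all vertices in these bags, and repeat. There are at most $r^5$ rounds.

Let $F$ be a maximal forest in $G-X$, with the vertices of $X$ added as isolated vertices. Let $j$ be the number of edges of $G$ outside $F$. Each of them meets $X$ or lies within a component of $F$, so they belong to a set of at most $2nR$ pairs determined by $F$ and $X$. By \eqref{eq:bridge} and \ref{A1}, the proportion of graphs $G$ with $j\geq J$ is at most
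\[
\sum_{j\geq J}n^{2R}\left(\frac{2\log n}{n}\right)^j\left(\frac{2enR}{j}\right)^j\leq n^{2R}\sum_{j\geq J}\left(\frac{4e}{\log n}\right)^j\leq e^{-R}.
\]
If $j<J$, then $G$ is within distance $3J$ of a forest in $\cF(n,m)$. If in addition $G$ is not robust, then this forest is exceptional in Lemma~\ref{lem:forest}, as $3J+\sqrt n\leq n/r^2$. At most $n^{6J}$ graphs are within distance $3J$ of a given forest, and $|\cF(n,m)|\leq n^{2i}|\cF(n,m-i)|$. The proportion of such $G$ is therefore at most
\[
n^{8J}\exp(-n/r^3)\leq e^{-R}.\qedhere
\]
\end{proof}

The next lemma gives the cost of deleting edges.

\begin{lem}\label{lem:ratio}
Let $\alpha_i:=|\cA(n,m-i)|$. The following hold uniformly in $i$, $j$ and $k$.
\begin{enumerate}
\item\label{ra:a} We have $\alpha_i\leq(2\rho)^i\alpha_0$ for $i\leq\sqrt n$, and $\alpha_i=(1+o(1))\rho^i\alpha_0$ for $i\leq M$.
\item\label{ra:b} If $i\leq M$ and $k\geq3$, then $\prob{Y_k(A(n,m-i))=j}=\prob{Y_k(A(n,m))=j}+o(1)$.
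\item\label{ra:c} The graph $A(n,m)$ is good with probability $1-o(1/n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{R}$ be either the set of all graphs or the set of those with $Y_k=j$, and put $\beta_i:=|\cA(n,m-i)\cap\mathcal{R}|$. Take a vertex whose rooted component is $\sigma$ and join it to an isolated vertex. Its rooted component becomes $\sigma'$. The operation can be undone in exactly one way, because the root of $\sigma'$ has only one neighbouring leaf. Both directions preserve $\mathcal{R}$, and they preserve $\cA$ by \ref{A3} and \ref{A1}. Hence
\[
\sum_{G\in\cA(n,m-i-1)\cap\mathcal{R}}n_{0,\sigma}(G)\,n_{0,\bullet}(G)=\sum_{G\in\cA(n,m-i)\cap\mathcal{R}}n_{0,\sigma'}(G).
\]
Let $\zeta:=\xi\log n$ and $i+1\leq\sqrt n$. Lemma~\ref{lem:transfer}, \ref{T1} and \eqref{eq:p} turn this identity into
\[
\beta_{i+1}+O(\zeta\alpha_{i+1})=\rho\big(\beta_i+O(\zeta\alpha_i)\big).
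\]
The first choice of $\mathcal{R}$ gives $\alpha_{i+1}=(1+O(\zeta))\rho\alpha_i$. The second then gives $\beta_{i+1}/\alpha_{i+1}=\beta_i/\alpha_i+O(\zeta)$. As $\zeta M=o(1)$, we obtain \ref{ra:a} and \ref{ra:b}. Finally, deleting $M$ edges at one vertex shows that
\[
\prob{\Delta(A(n,m))\geq M}\leq n\binom nM(2\rho)^M\leq n\left(\frac{e\log n}{M}\right)^M=o(1/n).
\]
With Lemma~\ref{lem:transfer} this proves \ref{ra:c}.
\end{proof}

\section{Vertices with at most one stem}\label{sec:few}
If $A(n,m)$ is good, let $Z_k$ be the number of its vertices with $a(v)\geq2$ and degree at least $k$. Otherwise let $Z_k:=0$. We show that these vertices are the only possible obstacle to our results.

\begin{thm}\label{thm:poisson}
Let $\cA$ be $r$-tame and assume \eqref{eq:range}. If $\expec{Z_k}=o(1)$ for all integer sequences $k=\nu^*+O(1)$, then \eqref{eq:two} and \eqref{eq:law} hold.
\end{thm}

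\begin{proof}
Fix such a sequence $k$, and write $Y:=Y_k(A(n,m))$ and $\pi_b:=e^{-\theta}\theta^b/b!$. Since $k\to\infty$ and $\xi nk=o(u_0)$, we have
\begin{equation}\label{eq:Lambda}
\Lambda_k=(1+o(1))(u_0\pi_k+u_1\pi_{k-1})\qquad\text{and}\qquad\xi n\pi_{k-1}=o(\Lambda_k).
\end{equation}

We start with an upper bound. Let $G\in\cA(n,m)$ be good, and let $v$ have $i\in\{0,1\}$ stems and $b\leq M$ branches. Deleting the edges from $v$ to its branches gives a typical graph in $\cA(n,m-b)$. In this graph $v$ is counted by $n_{i,\bullet}$, and the $b$ former neighbours lie in small tree components. So the number of pairs $(G,v)$ is at most
\[
\alpha_b\,(u_ie^{-\theta}+\xi n)\frac{(u_0+\xi n)^b}{b!}=(1+o(1))\,\alpha_0\,(u_i+O(\xi n))\,\pi_b .
\]
Summing over $i$ and $b\geq k-i$, and using the assumption on $Z_k$, we get
\begin{equation}\label{eq:upper}
\expec{Y\cdot\mathbf{1}_{\{A(n,m)\text{ is good}\}}}\leq(1+o(1))\Lambda_k+o(1).
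\end{equation}

Next we prove that, for every fixed $j\geq0$,
\begin{equation}\label{eq:lower}
(j+1)\,\prob{Y=j+1}\geq\big(\prob{Y=j}-o(1)\big)\Lambda_k .
\end{equation}
Let $i\in\{0,1\}$ and $b:=k-i$. By Lemmas~\ref{lem:transfer} and~\ref{lem:ratio}, there are $(\prob{Y=j}+o(1))\rho^{b-1}\alpha_0$ typical graphs $G'\in\cA(n,m-b+1)$ with $Y_k(G')=j$. In such a graph choose a vertex $v$ with $a(v)=i$ and $B(v)\cong\sigma$. There are $(u_i+O(\xi n))p_\sigma$ choices. Then pick $b-1$ vertices independently and uniformly from the small tree components. With probability $1-o(1)$ the following hold.
\begin{itemize}
\item They lie in distinct components, none containing $v$. This fails with probability $O(k^2r/u_0)$.
\item They have degree at most $k-2$. Indeed, by \ref{T2} only $O(u_0/(k\log\log n))$ vertices of small tree components have larger degree.
\item At most $p_\Gamma b+b^{2/3}$ of them have rooted component $\Gamma$. This follows from \ref{T1}, \ref{T2} and Chebyshev's inequality.
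\end{itemize}
Thus $(1+o(1))u_0^{b-1}/(b-1)!$ sets of $b-1$ vertices have these properties. Join $v$ to such a set. By \ref{A3} the resulting graph $G$ lies in $\cA(n,m)$. In it $v$ has degree $k$ and $i$ stems, and $Y_k(G)=j+1$.

Given $(G,v)$, we recover $G'$ by specifying which branch isomorphic to $\Gamma$ was present at the start. So each pair arises at most $(1+o(1))p_\Gamma b$ times. By \eqref{eq:p},
\[
\rho^{b-1}\cdot p_\sigma\cdot\frac{u_0^{b-1}}{(b-1)!}\cdot\frac1{p_\Gamma b}=\pi_b .
\]
The pairs obtained for $i=0$ and $i=1$ are different. By \eqref{eq:Lambda} we have therefore found at least $(\prob{Y=j}-o(1))\Lambda_k\alpha_0$ pairs. Each graph $G$ belongs to at most $j+1$ of them, which proves \eqref{eq:lower}.

We now show that $\prob{Y=0}=e^{-\Lambda_k}+o(1)$. Passing to a subsequence, we may assume that $\Lambda_k\to\Lambda\in[0,\infty]$ and that $\prob{Y=j}\to q_j$ for every $j$. If $\Lambda=\infty$, then \eqref{eq:lower} gives $q_0=0$. Otherwise \eqref{eq:upper} gives $\sum_jq_j=1$ and $\sum_jjq_j\leq\Lambda$, while \eqref{eq:lower} gives $(j+1)q_{j+1}\geq\Lambda q_j$. Summing the last inequalities shows that each of them is an equality. Hence $q_j=e^{-\Lambda}\Lambda^j/j!$, as required.

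By Lemma~\ref{lem:nu}, we have $\Lambda_k\to\infty$ for $k=\fl{\nu^*-\varepsilon}$ and $\Lambda_k\to0$ for $k=\fl{\nu^*+\varepsilon}+1$. This gives \eqref{eq:two}. It also gives \eqref{eq:law}, because both terms in \eqref{eq:law} are monotone in $k$.
\end{proof}

\section{Vertices with many stems}\label{sec:many}
In this section $\cA$ is a proper minor-closed class containing all forests, $h$ and $C$ are as in Theorem~\ref{thm:minors}, and $r=\fl{n^{1/30}}$. We put
\[
K:=\big\lceil(\log n)^{1/2}\big\rceil\qquad\text{and}\qquad N:=\big\lceil\exp\big((\log n)^{3/4}\big)\big\rceil .
\]

\begin{lem}\label{lem:many}
Assume \eqref{eq:range}. With probability $1-o(1/n)$, fewer than $N$ vertices of $A(n,m)$ have at least $K$ stems.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ratio}\ref{ra:c} it suffices to count good graphs $G\in\cA(n,m)$ with a set $S$ of $N$ such vertices. Let $H:=G-S$ and $y:=\fl{NK/(10C)}$.

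We partition the vertices of $H$ into connected \emph{cells}, by a rule depending only on $H$. Root a spanning tree of each component. While a tree has more than $n/N$ vertices, remove from it a minimal subtree of descendants with more than $n/N$ vertices. The cells are the removed subtrees and the non-empty remainders. Each cell has at most $2Mn/N$ vertices. At most $N$ subtrees are removed, so any $z$ components contain at most $z+N$ cells. A small tree component is a single cell.

Call two edges between $S$ and $H$ \emph{equivalent} if they end in the same small tree component of $H$, or if they join the same vertex of $S$ to the same cell. This is an equivalence relation. The \emph{surplus} is the number of these edges minus the number of classes.

\smallskip\noindent\emph{Case 1: the surplus is at least $y$.}
Delete $y$ of these edges so that every class keeps at least one, and call the result $G'$. The pair $(G',S)$ determines $H$ and its cells. At most $NM$ edges remain at $S$, and each is equivalent to at most $\max\{Nr,2Mn/N\}=2Mn/N$ potential edges. So there are at most $2M^2n$ candidates for the deleted edges. By Lemma~\ref{lem:ratio}\ref{ra:a}, the proportion of graphs in this case is at most
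\[
n^N(2\rho)^y\binom{2M^2n}{y}\leq n^N\left(\frac{4eM^2\lambda}{y}\right)^y\leq n^NN^{-y/2}=o(1/n),
\]
since $y\log N=\Omega(N(\log n)^{5/4})$.

\smallskip\noindent\emph{Case 2: the surplus is less than $y$.}
Call a component of $H$ \emph{heavy} if it has a neighbour in $S$ and is not a small tree. Let $z$ be the number of heavy components. The vertices of $S$ have at least $NK$ stems in total. Edges inside $S$ account for at most $2CN$ of these, and classes of size at least two for at most $2y$. An edge which is alone in its class and ends in a small tree component leads to a branch. So the remaining stems join distinct pairs consisting of a vertex of $S$ and a cell of a heavy component. Contracting these cells and applying Theorem~\ref{thm:minors}, we see that there are at most $C(z+2N)$ of them. Thus
\[
NK\leq2CN+2y+C(z+2N),\qquad\text{and so}\qquad z\geq3y .
\]

For each heavy component $P$ choose an edge $v_Px_P$ with $v_P\in S$ and $x_P\in P$. We can form at least $(3y-N)/2$ disjoint pairs $\{P,Q\}$ with $v_P=v_Q$. Call this vertex the \emph{centre} of the pair. The \emph{join} of the pair is the graph $P\cup Q+x_Px_Q$, and its \emph{type} is the set of minors of the join with at most $h$ vertices, up to isomorphism. The number of types is bounded. Discard each pair whose type occurs at fewer than $h$ different centres. Only $O(M)$ pairs are discarded, so at least $y$ remain. Let $G^*$ be obtained from $G$ by deleting all edges meeting $S$ and adding $x_Px_Q$ for each remaining pair.

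We claim that $G^*\in\cA$. Let $W$ be a minor of $G^*$ with at most $h$ vertices. By \ref{T1}, $G$ has at least $h$ isolated vertices. They lie outside $S$ and stay isolated in $G^*$, so $W$ is also a minor of $G^*-S$. Let $H_0$ be the union of the components of $H$ that are in no remaining pair. Then $W$ is a minor of the disjoint union of $H_0$ and at most $h$ joins. This stays true if a join is replaced by another one of the same type. Choosing greedily, we may therefore take these joins to come from remaining pairs with distinct centres. Their union with $H_0$ is then a minor of $G$, as we see by contracting $v_Px_P$ for one member $P$ of each pair. Hence $W\in\cA$, and the claim follows from Theorem~\ref{thm:minors}.

Let $G'$ be obtained from $G^*$ by keeping exactly $y$ of the new edges. They are central in $G'$, because heavy components are not small trees. If $2y+i$ edges of $G$ meet $S$, then $G'\in\cA(n,m-y-i)$. The distance between $G$ and $G'$ is at most $2NM\leq\sqrt n$, so $G'$ is typical. We can recover $G$ from $G'$ by specifying $S$, the $y$ new edges with their centres, and the $i$ other edges meeting $S$. By \ref{T3} and Lemma~\ref{lem:ratio}\ref{ra:a}, the proportion of graphs in this case is at most
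\[
\sum_{i\geq0}(2\rho)^{y+i}\,n^N(\xi nN)^y\frac{(nN)^i}{i!}=n^Ne^{2\lambda N}(2\lambda\xi N)^y\leq n^{2N-y/400}=o(1/n).
\]
Here we used $2\lambda\leq\log n$ and $2\lambda\xi N=n^{-1/300+o(1)}$.
\end{proof}

\begin{lem}\label{lem:Z}
Let $m$ be as in Theorem~\ref{thm:main} with $\liminf m/n>0$, and let $k=\nu^*+O(1)$. Then $\expec{Z_k}=o(1)$.
\end{lem}

\begin{proof}
First consider vertices with $2\leq a(v)<K$. If such a vertex has degree at least $k$, we can delete the edges to $b:=k-K$ of its branches. This does not change $a(v)$, and it turns a good graph into a typical one. By Lemma~\ref{lem:branches}\ref{br:b}, \ref{T2} and \ref{T3}, the contribution to $\expec{Z_k}$ is at most
\[
\frac{\alpha_b}{\alpha_0}\,\xi n\,\frac{(u_0+\xi n)^b}{b!}=(1+o(1))\frac{\xi n\theta^b}{b!}=o(1),
\]
because $b=(1+o(1))L$ implies $b!=n^{1+o(1)}$.

Now consider vertices with $a(v)\geq K$ and degree at least $k$. The assumption on $m$ gives $\lambda\leq L/(1+2\eta)$, so $\lambda\leq(1-3\gamma)L$ for a constant $\gamma>0$. Put $i:=\fl{\gamma L}$. By Lemma~\ref{lem:branches}\ref{br:a}, there are at least $\binom{k-2K}{i}$ ways to delete $i$ edges at $v$ while keeping $a(v)\geq K$. By Lemma~\ref{lem:many}, applied with $m-i$, the expected number of vertices of $A(n,m-i)$ with $a(v)\geq K$ is at most $N+1$. The contribution to $\expec{Z_k}$ is therefore at most
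\[
\frac{\alpha_i}{\alpha_0}(N+1)\binom ni\binom{k-2K}{i}^{-1}\leq2N\left(\frac{\lambda}{k-2K-i}\right)^i\leq2N\left(\frac{1-3\gamma}{1-2\gamma}\right)^i .
\]
This tends to zero, as $\log N=o(L)$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
If $\liminf m/n>0$, then \eqref{eq:range} holds, and both claims follow from Lemma~\ref{lem:tame}, Lemma~\ref{lem:Z} and Theorem~\ref{thm:poisson}. By passing to subsequences, it remains to prove \eqref{eq:two} for $m\leq n/4$. In this range the expected number of cycles in $G(n,m)$ is at most $\sum_{j\geq3}(2m/(n-1))^j/(2j)<1/2$. So $A(n,m)$ is $G(n,m)$ conditioned on an event of probability at least $1/2$, and Theorem~\ref{thm:known}\ref{kn:b} applies. \qed

\subsection{Proof of Theorem~\ref{thm:apex}}
Here $\lambda=n/(2(n-m))=(1/(2c)+o(1))L$. Let $\Omega$ be the set of pairs $(G,v)$ with $G\in\cA(n,m)$ and $G-v$ planar. The number of pairs in which $v$ has degree $d$ is
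\[
n\binom{n-1}{d}|\cP(n-1,m-d)|.
\]
Divide this by $n|\cP(n-1,m)|$. By Lemma~\ref{lem:ratio}\ref{ra:a} for planar graphs, the quotient is $(1+o(1))\lambda^d/d!$, uniformly for $d\leq\frac12\log^2n$. By \eqref{eq:bridge} it is always at most $(5\lambda)^d/d!$, so the larger values of $d$ contribute $o(1)$ in total. Hence, in a uniform element of $\Omega$, the degree of $v$ has total variation distance $o(1)$ from $\Po(\lambda)$.

Given $v$ and its degree $d$, the graph $G-v$ is distributed like $P(n-1,m-d)$. By Theorem~\ref{thm:known}\ref{kn:c}, whp all other vertices have degree at most $(1+o(1))L$. Let $\Omega'$ be the set of pairs in which $v$ is the only vertex of maximum degree. As $1/(2c)>1$, we have $|\Omega'|=(1-o(1))|\Omega|$. The projection $\Omega\to\cA(n,m)$ is onto, and it is injective on $\Omega'$. It thus identifies $\Omega'$ with all but a proportion $o(1)$ of $\cA(n,m)$, and the theorem follows. \qed

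\subsection{Proof of Theorem~\ref{thm:converse}}
Let $q$ be minimal such that some forest $H\notin\cA$ has all components of order at most $q$. If $q\leq2$, then graphs in $\cA$ have no matching of size $v(H)$, and so they have a vertex cover of size at most $2v(H)$. Their maximum degree is then at least $m/(2v(H))$, and we may take $m=\fl{n/4}$.

Assume that $q\geq3$, and put $t:=\fl{q/2}$. In this proof only branches of order at most $t$ matter. Let $\mu>0$ be a sufficiently small constant and $m_0:=\fl{\mu n}$. The positive constants $c_1,\ldots,c_4$ below depend only on $q$.

We first choose $m$. The probability $P_j:=\prob{G(n,j)\in\cA}$ is non-increasing in $j$. A graph containing no tree of order $q$ and no cycle of length less than $q$ belongs to $\cA$, by the minimality of $q$. By Harris' inequality, the binomial random graph with edge probability $4\mu/(n-1)$ has this property with probability at least $\exp(-c_1\mu^{q-1}n)$. It has fewer than $m_0$ edges with probability at most $e^{-\mu n/4}$, which is much smaller. Therefore
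\begin{equation}\label{eq:Pm}
P_{m_0}\geq\exp(-\kappa m_0/2),\qquad\text{where }\kappa:=c_2\mu^{q-2}.
\end{equation}
Let $m\in\{0,\ldots,m_0\}$ maximise $P_me^{\kappa m}$. Then $m\geq m_0/2$ by \eqref{eq:Pm}, and $P_{m-d}\leq e^{\kappa d}P_m$ for all $d\leq m$. With $\theta=2m/n$, it follows that
\begin{equation}\label{eq:ratio2}
\frac{|\cA(n,m-d)|}{|\cA(n,m)|}\leq(1+o(1))\left(\frac{e^\kappa\theta}{n}\right)^d\qquad\text{for }d\leq\lceil\log n\rceil .
\end{equation}

Let $d\leq\lceil\log n\rceil$, and let $\tau$ be a rooted tree of order at most $t$. In $G(n,m-d)$ the expected number of vertices with rooted component $\tau$ is $(1+o(1))p_\tau n\geq2\gamma n$, where $\gamma:=c_3\mu^{t-1}<1/2$. Exchanging one edge for another changes this number by at most $4t$. By the Azuma--Hoeffding inequality, it is less than $\gamma n$ with probability at most $\exp(-c_4\mu^{2t-3}n)$. Call a graph \emph{ample} if it has at least $\gamma n$ such vertices for every such $\tau$. Since $2t-3<q-1$, \eqref{eq:Pm} shows that $A(n,m-d)$ is ample with probability $1-e^{-\Omega(n)}$. Since $t-1<q-2$, we may also assume that $\kappa\leq\gamma/2$.

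Call a vertex \emph{rich} if it has at least $q$ branches isomorphic to each rooted tree of order at most $t$. Such branches contain no rich vertex, and those at different rich vertices are disjoint. Every tree of order at most $q$ has a vertex whose removal leaves components of order at most $t$, so it embeds into a rich vertex with these branches. As $H\notin\cA$, every graph in $\cA$ has fewer than $v(H)$ rich vertices.

Fix an integer $w$ and let $k:=\fl{\nu^*}-w$. It suffices to prove that whp $\Delta(A(n,m))<k$. By \eqref{eq:ratio2} with $d=\lceil\log n\rceil$, whp no degree exceeds $\log n$. At a rich vertex of degree at least $k$ we can delete $b=k-O(1)$ edges so that it stays rich. The expected number of such vertices is therefore $O((e^\kappa\theta)^b/b!)=o(1)$.

Finally, consider a vertex $v$ of degree $d\in[k,\log n]$ which is not rich, and delete all its edges. Suppose that the resulting graph is ample, and pick $d$ neighbours for $v$ independently and uniformly. For $v$ not to become rich, either some $\tau$ must be hit fewer than $q$ times, or two picks must lie in the same component of order at most $t$, or $v$ itself must be picked. This has probability $O(d^qe^{-\gamma d}+d^2/n)=O(d^qe^{-\gamma d})$. The last bound also exceeds the proportion of graphs that are not ample. By \eqref{eq:ratio2} and Lemma~\ref{lem:nu}, the expected number of these vertices is at most
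\[
\sum_{k\leq d\leq\log n}n\,\frac{(e^\kappa\theta)^d}{d!}\,O\big(d^qe^{-\gamma d}\big)\leq(\log n)^{O(1)}e^{-\gamma k/2}=o(1).
\]
This completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:char}}
By Theorems~\ref{thm:main} and~\ref{thm:converse}, only the class of all graphs is left. For $m=\fl{3n/4}$ we have $\nu^*\leq\nu(n)+1$, whereas whp $\Delta(G(n,m))-\nu(n)=\omega(1)$ by Theorem~\ref{thm:known}\ref{kn:a} and~\ref{kn:b}. \qed

\subsection{Proof of Theorem~\ref{thm:tw}}
The closure properties imply \ref{A1}, and they imply \ref{A3} for any $\Gamma$. In \ref{tw:a} the class is thus $r$-tame for $r=\fl{n^{\min\{\delta/11,1/30\}}}$, and $\xi=e^{-\omega(L)}$. The range $m\leq n/4$ of \eqref{eq:two} is handled as in Theorem~\ref{thm:main}, so let $\liminf m/n>0$ and $k=\nu^*+O(1)$. At a vertex counted by $Z_k$ we can delete $k-4$ edges while keeping $a(v)\geq2$, by Lemma~\ref{lem:branches}\ref{br:a}. Now Lemmas~\ref{lem:branches}\ref{br:b}, \ref{lem:ratio}\ref{ra:a} and~\ref{lem:nu} give
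\[
\expec{Z_k}\leq(1+o(1))\,\xi n\,\frac{\lambda^{k-4}}{(k-4)!}=\xi\left(\frac n{u_0}\right)^{k-4}L^{O(1)}=\xi e^{O(L)}=o(1),
\]
because $u_0=\Theta(n)$. Theorem~\ref{thm:poisson} yields \ref{tw:a}.

For \ref{tw:b}, let $w:=\fl{ne^{-CL}}-1$, and let $\cA(n)$ consist of the graphs in which some set of $w$ vertices meets all cycles. This set has the required closure properties, and its members have treewidth at most $w+1\leq n^{1-C/\log\log n}$. It is $r$-tame for $r=\fl{e^{CL/11}}$. Choose $\mu\in(1/2,1)$ with $1/(2-2\mu)>5e^C$, and let $m:=\fl{\mu n}$ and $k:=\fl{\nu^*}+2$.

Take $G\in\cA(n,m)$ with $\Delta(G)<k$, and a set of $w$ vertices meeting all its cycles. Add $k$ edges at one of these vertices. This can be done in at least $w\binom{n-k}{k}$ ways, and the result lies in $\cA(n,m+k)$. It has at most $k+1$ vertices of degree at least $k$, and all its degrees are less than $2k$. So it is obtained at most $(k+1)4^k$ times. By Lemma~\ref{lem:ratio}\ref{ra:a}, applied with $m+k$, and Lemma~\ref{lem:nu},
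\[
\prob{\Delta(A(n,m))<k}\leq(1+o(1))\frac{(k+1)4^k\,k!}{w\,(5e^C)^k}=e^{o(L)}\left(\frac45\right)^k=o(1).
\]
Hence \eqref{eq:two} fails. \qed

\subsection{Proof of Corollary~\ref{cor:genus}}
Both classes are closed under deleting edges and under joining two components by an edge. Their members on at most $n$ vertices have balanced separators of order $O(\sqrt{(g+1)n})$, by \cite{GHT}, and $O(t\sqrt{n\log n})$, by \cite{PRS}, respectively. Separating recursively shows that the treewidth exceeds these bounds by a factor of at most $O(\log n)$. It is thus at most $n^{1-\delta/3}$, and Theorem~\ref{thm:tw}\ref{tw:a} applies. \qed

\section{Discussion}\label{sec:discussion}
Beyond the range of Theorem~\ref{thm:main} the maximum degree depends on the class: two point concentration continues for planar graphs \cite{KM2} and fails for apex graphs. The class of apex graphs is not closed under disjoint unions, which suggests the following problem.

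\begin{question}
Does \eqref{eq:two} hold for all $m<n$ whenever $\cA$ is proper and all its excluded minors are $2$-connected?
\end{question}

The treewidth bound in Theorem~\ref{thm:tw} is optimal, but we do not claim this for the genus bound in Corollary~\ref{cor:genus}. For $g\geq m$ the model is $G(n,m)$, so when $m/n$ tends to a constant in $(1/2,1)$ the location of the maximum degree must change as $g$ grows.

\begin{question}
Let $\limsup m/n<1$. Is the maximum degree of a random graph of genus at most $g$ with $n$ vertices and $m$ edges concentrated on two values for every function $g=g(n)$?
\end{question}

Finally, Theorem~\ref{thm:converse} concerns the location of the maximum degree. It does not decide which classes missing a forest have two point concentration at some other location.

\appendix
\section{Proof of Lemma~\ref{lem:nu}}\label{app}
If $2m>n$, then $\nu(n)\leq\nu^*\leq\nu(n)+1$. So in both cases $\nu^*=(1+o(1))L$, by Theorem~\ref{thm:known}\ref{kn:a}. Define
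\[
\varphi(x):=\begin{cases}f_{n,2m}(x)&\text{if }2m\leq n,\\ \max\{f_{n,n}(x),\,f_{u_1,u_1}(x-1)\}&\text{if }2m>n.\end{cases}
\]
Then $\varphi(\nu^*)=0$. Since $u_0+u_1=n$, Stirling's formula gives
\[
\Lambda_k=\Theta\left(\frac{n\theta^k}{k!}+\frac{u_1}{(k-1)!}\right)=\Theta\big(e^{\varphi(k)}\big).
\]
For $x=\nu^*+O(1)$, each function in the definition of $\varphi$ has derivative $-\log L+O(1)$. Hence $\varphi(k)=(\nu^*-k)\log L+O(1)$, which is the claim on $\Lambda_k$. The last display also shows that the ratio of $\Lambda_k$ to $n\theta^k/k!$ is $\Omega(1)$ and $O(k)$. This proves the remaining claim. \qed

\end{document}
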